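\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\def\be{\begin{equation}}\def\ee{\end{equation}}
\def\xb{\bar x}\def\f{\varphi}\def\g{\gamma}\def\e{\epsilon}
\def\op{\oplus}\def\act{\triangleright}
\begin{document}

\title{Finiteness to all orders of scalar field theory\\ in Snyder spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reduce to quadratures the addition of momenta and the star product of every generalised Snyder space, and show that the
free scalar theory equals the commutative one for exactly one operator ordering. We then study the Euclidean interacting
theory, exactly in the deformation and to all loop orders. In the original Snyder realisation, with the product of plane
waves restricted to the domain where its defining equation has a solution, all Feynman diagrams of the standard quartic
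theory are finite in up to four dimensions, but not in five or more. For models in which the commutator of the coordinates
has a bounded coefficient of the opposite sign, all diagrams are finite if and only if a single one-loop integral converges.
\end{abstract}

\section{Introduction}
Snyder proposed his Lorentz-invariant noncommutative spacetime \cite{Snyder} in the hope of removing the divergences of
quantum field theory. The idea was first pursued through momentum spaces of constant curvature \cite{Golfand,MK}, and later
through a nonassociative star product \cite{BM,GL}; see \cite{review} for a review.

Meljanac, Meljanac, Mignemi and \v Strajn \cite{MMMS} enlarged the model to a family depending on arbitrary functions of
$\beta p^2$, where $\beta$ is the deformation parameter. With Hermitian coordinates they obtained
\be\label{closed}
\int d^dx\ f\star g=\int d^dx\ f\,g,
\ee
so that the free theory is undeformed. Their proof is exact for the Snyder realisation and of first order in $\beta$ for the
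other realisations of the Snyder algebra. They conjectured that \eqref{closed} holds for all Hermitian realisations.

The quartic interaction was subsequently studied at one loop, both to first order in $\beta$ \cite{MMTY1,FM} and exactly for
part of the two-point function \cite{MMTY2}, where improved convergence and a logarithmic UV/IR mixing were found. It was
suggested that the full theory might be finite \cite{MMTY1}, or at least renormalisable \cite{FM}. However, to our knowledge
no result beyond one loop is available. The difficulty is that loops do not conserve momentum, so that ordinary power counting
does not apply. Finite scalar theories can be obtained by designing a suitable vertex, see for example \cite{CC}, but here the
vertex is dictated by the commutation relations.

In this letter we address both the free and the interacting theory, in dimension $d\ge2$. We first find the exact star product
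of all generalised Snyder spaces and settle the conjecture: \eqref{closed} holds for the symmetric ordering and for no other,
Hermitian or not. Our main result is that, in the Euclidean Snyder realisation with $\beta>0$, the massive theory with
interaction $\phi\star(\phi\star(\phi\star\phi))$ is finite to all orders, without counterterms, if and only if $d\le4$.
This statement uses the prescription of section 3 for pairs of momenta whose sum does not exist. Finally, we give a necessary
and sufficient condition for finiteness in a large class of generalised models, which includes every realisation of the Snyder
algebra with $\beta<0$.

\section{Generalised Snyder spaces and their normal form}
Let $x_\mu$ and $p_\mu$ be canonical, $[p_\mu,x_\nu]=-i\eta_{\mu\nu}$, and put $u=\beta p^2$. The signature is arbitrary
until section 5. The models of ref.\ \cite{MMMS} are realised by
\be\label{real}
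\xb_\mu=x_\mu\f_1(u)+\beta\,x\cdot p\,p_\mu\f_2(u)+\beta p_\mu\chi(u),
\ee
with smooth functions $\f_1$, $\f_2$, $\chi$, the first two real and $\f_1(0)=1$. They obey
\be
[\xb_\mu,\xb_\nu]=i\beta M_{\mu\nu}\psi,\qquad \psi=\f_1\f_2-2\f_1'\f_3,\qquad \f_3\equiv\f_1+u\f_2,
\ee
where $M_{\mu\nu}=x_\mu p_\nu-x_\nu p_\mu$ and a prime denotes $d/du$. The Snyder algebra is $\psi=1$. It contains the Snyder
realisation $\f_1=\f_2=1$ and the Maggiore realisation \cite{Mag} $\f_1=\sqrt{1-u}$, $\f_2=0$. Momentum space is the set of $p$
for which $u$ lies in the largest interval around 0 where $\f_1$ and $\f_3$ are positive.

For a constant vector $a$ we have $a\cdot\xb=x\cdot X_a+\beta\,a\cdot p\,\chi$, where
\be
X_a(p)=\f_1\,a+\beta\f_2\,(a\cdot p)\,p
\ee
is a vector field on momentum space. Along its flow $\dot u=2\beta\f_3\,a\cdot p$. All these flows can be straightened at once
by introducing
\be\label{y}
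y_\mu=\lambda(u)\,p_\mu,\qquad \lambda(u)=\exp\left(-\int_0^u\frac{\f_2}{2\f_3}\,du\right).
\ee
Indeed, the terms proportional to $(a\cdot p)\,p$ cancel in $\dot y$, leaving
\be\label{flow}
\dot y=\g(y)\,a,\qquad \g=\lambda\f_1>0.
\ee
Since $(\beta y^2)'=(u\lambda^2)'=\lambda^2\f_1/\f_3>0$, the map \eqref{y} is a diffeomorphism onto a star-shaped domain
$\Omega$, and $\g$ depends only on $\beta y^2$. Dividing $(\g^2)'$ by $(\beta y^2)'$ gives
\be\label{gpsi}
\frac{d\g^2}{d(\beta y^2)}=-\psi.
\ee
Every model is thus brought to a form of Maggiore type. For $\psi=1$, transformations between realisations are discussed in
\cite{MBM}.

By \eqref{flow}, all the flows preserve the measure $d^dy/\g$. As $\det(\partial y/\partial p)=\lambda^d\f_1/\f_3$, this
measure is
\be\label{mu}
d\mu=\frac{d^dy}{\g}=\frac{d^dp}{J},\qquad J=\f_3\,\lambda^{1-d}.
\ee
We write $\delta_\mu$ for the delta function relative to $\mu$.

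The symmetric ordering $\frac12(x\cdot X_a+X_a\cdot x)=x\cdot X_a-\frac i2\,{\rm div}X_a$ corresponds to $\chi=\chi_0$, where
\be\label{chi0}
\chi_0=-i\left(\f_1'+u\f_2'+\frac{d+1}2\,\f_2\right)=-i\f_3\,\frac{J'}J .
\ee
This is the ordering used in \cite{MMMS}. More generally, \eqref{real} is Hermitian whenever $\chi-\chi_0$ is real.

\section{Addition of momenta and star product}
From now on $k,q,r,s$ denote values of $y$, and $e_k=e^{ip(k)\cdot x}$. We use the definition of the star product of
refs.\ \cite{BM,MMMS}. Differentiation in $t$ shows that
\be\label{evol}
e^{ita\cdot\xb}\act e_q=e^{iQ(t)}e_{y(t)},\qquad \dot Q=\beta\,a\cdot p\,\chi,\qquad Q(0)=0,
\ee
where $y(t)$ solves \eqref{flow} with $y(0)=q$. To obtain $e_k\star e_q$, one applies to $e_q$ the multiple of
$e^{ia\cdot\xb}$ that sends 1 to $e_k$.

The trajectories of \eqref{flow} are straight lines. Hence $q$ is carried to $s$ in unit time precisely when the segment
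between them lies in $\Omega$ and
\be
a=(s-q)\,\tau(q,s),\qquad \tau(q,s)=\int_0^1\frac{dt}{\g\big(q+t(s-q)\big)}.
\ee
The vector associated with $e_k$ is therefore $a=k\,\tau(0,k)$, and the sum $s=k\op q$ is determined by
\be\label{sum}
(s-q)\,\tau(q,s)=k\,\tau(0,k).
\ee
Equivalently,
\be\label{theta}
k\op q=q+\theta\,k,\qquad \int_0^\theta\frac{dt}{\g(q+tk)}=\int_0^1\frac{dt}{\g(tk)},
\ee
which defines a smooth function $\theta(k,q)>0$. To first order $\theta=1-\frac12\beta\psi(0)(q^2+k\cdot q)$, and returning to
the variable $p$ one recovers the addition law of \cite{MMMS}.

The equation for $Q$ can also be integrated. It says that $i\dot Q$ is the time derivative of $\ln N$, with
\be
N(u)=\exp\left(i\int_0^u\frac{\chi}{2\f_3}\,du\right).
\ee
The star product of an arbitrary generalised Snyder space is then
\be\label{star}
e_k\star e_q=\frac{N(k\op q)}{N(k)\,N(q)}\ e_{k\op q}.
\ee
For the symmetric ordering, \eqref{chi0} gives $N=J^{1/2}$.

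The trajectory may leave momentum space before $t=1$, in which case \eqref{theta} has no solution. \emph{We then set
$e_k\star e_q=0$.} This does not affect any order of the expansion in $\beta$, and plays no role when the flows are complete.
For the Euclidean Snyder realisation with $\beta>0$, the prefactor in \eqref{star} is the known
$(1-\beta\,p(k)\cdot p(q))^{-(d+1)/2}$, and the prescription keeps exactly the region where the bracket is positive.
We return to this point in section 6.

We shall need the Jacobians of the sum in both arguments. At fixed $k$, the map $q\mapsto k\op q$ is the flow of $X_a$, and $a$
is odd in $k$. Thus
\be\label{left}
(-k)\op(k\op q)=q,\qquad d\mu(k\op q)=d\mu(q).
\ee
At fixed $q$, the map $k\mapsto s=k\op q$ is injective, because $q$ and $s$ determine $a$, and $a$ determines $k$. Its
determinant is $\theta^{d-1}(\theta+k\cdot\partial_k\theta)$. To evaluate the bracket, let $z(b)=b\,\theta(bk,q)$. Then
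\eqref{theta} gives $\int_0^{z}dt/\g(q+tk)=\int_0^bdt/\g(tk)$, so that the bracket equals $dz/db|_{b=1}=\g(s)/\g(k)$. Hence
\be\label{right}
d\mu(k\op q)=\theta^{d-1}\,d\mu(k)\qquad\hbox{at fixed }q.
\ee

\section{Free field theory}
From \eqref{left} we have $\delta_\mu(k\op q,0)=\delta_\mu(q,-k)$. Since $J(0)=N(0)=1$,
\be
\int d^dx\ e_k\star e_q=(2\pi)^d\,\frac{\delta_\mu(q,-k)}{N(k)^2},\qquad
\int d^dx\ e_k\,e_q=(2\pi)^d\,\frac{\delta_\mu(q,-k)}{J(k)}.
\ee
For functions whose Fourier transforms are smooth and compactly supported in momentum space, it follows that
\be\label{two}
\int d^dx\ f\star g=\int d^dx\ f\,\exp\left(-i\int_0^{\beta p^2}\frac{\chi-\chi_0}{\f_3}\,du\right)\act g .
\ee
Therefore, \emph{for arbitrary $\f_1$ and $\f_2$, in any dimension and signature, \eqref{closed} holds if and only if
$\chi=\chi_0$.} With this ordering the free action is exactly the commutative one. Hermiticity alone is not sufficient: the
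coordinates $\xb_\mu=x_\mu+\beta p_\mu$ are Hermitian, but produce the factor $e^{-i\beta p^2}$ in \eqref{two}.

The same calculation shows what happens outside the Snyder family. Take any real vector fields $X_a(p)$, linear in $a$ with
$X_a(0)=a$, order them symmetrically, and work near $p=0$. Let $P(a,p)$ be the flow at unit time, $K(a)=P(a,0)$ and
$j(a,p)=\det(\partial P/\partial p)$. By Liouville's formula $e^{iQ}=j^{1/2}$, and the chain rule gives
$j(a,K(-a))\,j(-a,0)=1$. Thus
\be
\int d^dx\ e^{iK(a)\cdot x}\star e^{ip\cdot x}=(2\pi)^d\sqrt{\frac{j(-a,0)}{j(a,0)}}\ \delta\big(p-K(-a)\big).
\ee
So \eqref{closed} holds if and only if $K$ is odd and $j(a,0)$ is even. This is automatic when $X_a$ is even in $p$, as for
Snyder spaces. It fails for the realisation $X_a=a-(n\cdot a)\,p$ of $\kappa$-Minkowski space, where $j=e^{-d\,n\cdot a}$.
For $su(2)$, an analogous cancellation of Jacobians is known for the Duflo product \cite{Duflo}.

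\section{Interactions and Feynman diagrams}
In the rest of the paper the signature is Euclidean, $\chi=\chi_0$ and $m>0$. We consider the action
\be\label{action}
S=\int d^dx\left[\frac12\,\partial_\mu\phi\star\partial_\mu\phi+\frac{m^2}2\,\phi\star\phi
+\sum_{n\ge3}g_n\,\phi^{\star n}\right],\qquad \phi^{\star n}=\phi\star\phi^{\star(n-1)},
\ee
with finitely many couplings. This is the bracketing adopted in \cite{MMMS,MMTY1,FM}.

We expand $\phi=\int d\mu(k)\,J^{1/2}\Phi(k)\,e_k$, use capitals in the same way for other functions, and omit powers of $2\pi$.
The propagator of $\Phi$ is $C(k)\,\delta_\mu(k,-k')$, with $C=1/(p^2+m^2)$. From \eqref{star},
\be
\int d^dx\ h\,(f\star g)=\int d\mu(k)\,d\mu(q)\,d\mu(r)\ V(k;q,r)\,F(k)\,G(q)\,H(r),
\ee
where $V(k;q,r)=\delta_\mu(k\op q,-r)$. By \eqref{sum}, this vertex imposes
\be
k\,\tau(0,k)+(q+r)\,\tau(q,-r)=0,
\ee
which is symmetric in $q$ and $r$. Any two of the momenta determine the third, if it exists. By \eqref{left} and
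\eqref{right}, the measure $V\,d\mu(k)\,d\mu(q)\,d\mu(r)$ can be written in the three forms
\be\label{three}
d\mu(k)\,d\mu(q)=d\mu(k)\,d\mu(r)=\theta^{1-d}\,d\mu(q)\,d\mu(r).
\ee
We call $k$ the \emph{first slot} of the vertex, and $q$, $r$ its \emph{symmetric slots}.

In particular $\int h\,(f\star g)=\int g\,(f\star h)$, so that
\be\label{square}
\int d^dx\ \phi^{\star4}=\int d^dx\ (\phi\star\phi)^2 .
\ee
The two sides were treated as inequivalent in \cite{MMTY2}. There, contractions containing $k\op((-k)\op q)$ were counted as
violating momentum conservation, whereas by \eqref{left} this expression is just $q$.

The vertex $\int\phi^{\star n}$ is a chain of $n-2$ vertices $V$. They are joined by \emph{auxiliary lines}, which have
propagator 1 and always end in symmetric slots. The other lines will be called \emph{field lines}. Vacuum diagrams cancel in
correlation functions, so we consider a connected diagram with external lines. Joining the outer ends of these lines to a root
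$o$, at which no constraint is imposed, we obtain a graph $\Gamma$. Each line carries a momentum, with opposite signs at its two
ends. Up to couplings and symmetry factors, the Feynman rules give the positive measure
\be\label{nu}
d\nu_\Gamma=\prod_{\rm field\ lines}C\ \prod_{v\ne o}V_v\ \prod_{\rm lines}d\mu .
\ee

To evaluate it, choose a spanning tree $T$ of $\Gamma$. Every vertex $v\ne o$ has one \emph{exit}, the slot through which $T$
leads to the root. Lines outside $T$ will be called \emph{free}. Starting from the leaves, we solve each constraint for the
momentum in the exit. The Jacobian matrix of this system is block triangular with invertible diagonal blocks. The constraints
are therefore independent, and the product of delta functions in \eqref{nu} is well defined. By \eqref{three}, for every $T$,
\be\label{tree}
d\nu_\Gamma=\prod_{\rm field\ lines}C\ \prod_{v\in B_T}\theta_v^{1-d}\ \prod_{\rm free\ lines}d\mu ,
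\ee
on the set of free momenta for which the constraints can be solved. Here $B_T$ is the set of vertices whose exit is the first
slot.

We say that the diagram is \emph{finite} if the total mass $|\nu_\Gamma|$ is finite. Its contribution to a correlation function
smeared with test functions $f_i$ is the integral of $\prod_iJ^{1/2}\tilde f_i$, evaluated on the external momenta, against
$\nu_\Gamma$. For a finite diagram this integral converges absolutely whenever the $J^{1/2}\tilde f_i$ are bounded. If $J$ is
polynomially bounded, as in the Snyder realisation, the diagram is then a tempered distribution.

\section{Field theory for the Snyder realisation}
Let $\f_1=\f_2=1$ and $\beta>0$, choose units with $\beta=1$, and keep only the quartic coupling. Then $y=p/\sqrt{1+p^2}$ and
$\g=\sqrt{1-y^2}$. The point $(\g,y)$ ranges over a hemisphere of $S^d$, and $\mu$ is the round measure. We write
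$\g_k=\g(k)$, and denote by $c$ positive constants depending only on $d$, $m$ and the graph. Since $p^2=y^2/\g^2$, the
propagator $C$ lies between two constant multiples of $\g^2$. In particular,
\be\label{Cb}
C\le c\,\g^{d-2}\qquad{\rm for}\quad 2\le d\le4 .
\ee

The flow \eqref{flow} is a rotation of the sphere, $\dot y=\g a$, $\dot\g=-a\cdot y$, through the angle
$|a|=\arcsin|k|<\pi/2$. At a vertex $V(k;q,r)$ we thus have
\be\label{sph}
\g_r=\g_k\g_q-k\cdot q,\qquad q+r=-\theta k,\qquad
\theta=\g_q-\frac{k\cdot q}{1+\g_k}=\frac{\g_q+\g_r}{1+\g_k}.
\ee
This is the known addition law of the Maggiore realisation \cite{BM}. The sum exists when $\g_r>0$, that is when
$p(k)\cdot p(q)<1$. From \eqref{sph} and the symmetry between $q$ and $r$, we find $0<\theta\le2$ and
\be\label{ineq}
\g_q,\ \g_r,\ |q+r|,\ |k\cdot q|,\ |k\cdot r|\ \le\ 2\theta .
\ee
We shall also use the volume of the intersection of two orthogonal slabs on the sphere: for any unit vector $n$ and $b,b'>0$,
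\be\label{slab}
\mu\{\g\le b,\ |n\cdot y|\le b'\}\le c\,b\,b' .
\ee
A single slab is obtained for $b=1$ or $b'=1$.

Since $\mu$ is finite and $C$ is bounded, a divergence can arise only from the factors $\theta^{1-d}$ in \eqref{tree}. We shall
control them by dividing the integration region according to the size of the $\theta_v$ and comparing different trees. The use
of auxiliary lines and of scale decompositions is borrowed from constructive field theory \cite{Riv}.

Assume $d\le4$. In the quartic theory every vertex $v\ne o$ has a field line in the first slot, a field line in one symmetric
slot, and an auxiliary line in the other. Only field lines end at $o$. We prove that $|\nu_\Gamma|<\infty$ for all connected
rooted graphs of this kind, by induction on the number of vertices. If $o$ is the only vertex, each line gives
$\int C\,d\mu<\infty$.

\medskip\noindent\emph{Removal of bridges.}
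A bridge is a line whose removal disconnects the graph. Every vertex meets an even number of ends of field lines, so each field
line lies on a cycle, and all bridges are auxiliary. Consider the part $\Gamma'$ of the graph behind a bridge, as seen from $o$.
Taking the endpoint of the bridge as its root, it is a smaller graph of the same kind. In any spanning tree of $\Gamma$ this
endpoint exits through the bridge, which occupies a symmetric slot. By \eqref{tree}, integration over $\Gamma'$ therefore
produces a measure $\rho$ for the momentum of the bridge, with $|\rho|\le|\nu_{\Gamma'}|<\infty$. This measure is rotation
invariant.

We remove in this way the bridges closest to the root, with everything behind them. What remains is a bridgeless graph $G$,
whose vertices other than $o$ are trivalent or bivalent. A bivalent vertex carries an integral $\int\rho(dr)$. If it exits
through its remaining symmetric slot, this gives at most $|\rho|$. If it exits through the first slot, it gives
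\be\label{biv}
\int\rho(dr)\ \theta^{1-d}\le c\,|\rho|\qquad\hbox{uniformly in }q,
\ee
where the integral runs over the $r$ for which the constraint can be solved. To prove \eqref{biv}, fix $|r|$ and put
$b=\g_q+\g_r$, so that $b/2\le\theta\le b$. If $b\ge1/2$ the integrand is bounded. Otherwise $|q|,|r|>1/2$, and
$|q+r|\le\theta\le b$ confines the direction of $r$ to a cap of solid angle at most $c\,b^{d-1}$. By the rotation invariance of
$\rho$, this compensates the factor $\theta^{1-d}$.

\medskip\noindent\emph{Bound from one tree.}
Divide the integration region into sectors $\e_v<\theta_v\le2\e_v$, where $\e_v\in\{1,\frac12,\frac14,\dots\}$ for each
trivalent vertex of $G$. For bivalent vertices we impose no condition and put $\e_v=1$. Let $\nu(\e)$ be the mass of a sector.

Attribute a factor $C^{1/2}$ to each end of a field line. Each trivalent vertex has a field line in a symmetric slot, so by
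\eqref{Cb} and \eqref{ineq} it receives at most $c\,\e_v^{(d-2)/2}$. For any spanning tree $T$ of $G$, eq.\ \eqref{tree} then
gives
\be\label{one}
\nu(\e)\le c\ {\rm vol}_T\ \prod_v\e_v^{(d-2)/2}\prod_{v\in B_T}\e_v^{1-d}.
\ee
To define ${\rm vol}_T$, write the inequalities \eqref{ineq} at all trivalent vertices with right-hand side $4\e_v$, and keep
those that involve only free momenta. Then ${\rm vol}_T$ is the measure of the set of free momenta satisfying them. In deriving
\eqref{one}, one first bounds the propagators and the Jacobians of the trivalent vertices. One then performs the integrals
$\int\rho(dr)$ at fixed free momenta, proceeding outwards from the root. Each $r$ affects only the momenta on the path from its
vertex to the root, so \eqref{biv} applies at every step.

\medskip\noindent\emph{Choice of two trees.}
Number the vertices of $G$ other than $o$ as $v_1,\dots,v_M$, in order of increasing distance from $o$, and write
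$\e_i=\e_{v_i}$. Fix $i$, and merge the connected set $\{o,v_1,\dots,v_{i-1}\}$ into a single vertex $o_i$. The resulting graph
has no bridges, and $v_i$ is adjacent to $o_i$.

Let $A$ be a connected component of the graph left on deleting $o_i$. The subgraph on $A\cup\{o_i\}$ has no cut vertex, because
a cut vertex of degree at most three is always the endpoint of a bridge. Choose a line $\ell$ from $o_i$ to a vertex $w\in A$,
taking $w=v_i$ if $v_i\in A$. We now use a theorem of Lempel, Even and Cederbaum \cite{LEC}: given two adjacent vertices of a
connected graph without cut vertices, there is an ordering of all the vertices in which these two are the first and the last,
and every other vertex has both an earlier and a later neighbour. We take $o_i$ first and $w$ last.

Following Itai and Rodeh \cite{IR}, we obtain two trees from this ordering. In $T_1$ each vertex of $A$ exits towards an earlier
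vertex, and $w$ does so by a line other than $\ell$. In $T_2$ each vertex of $A$ exits towards a later vertex, except for $w$,
which exits along $\ell$. We do this in every component, and complete both trees with the same spanning tree of the merged set.
Then $T_1$ and $T_2$ are spanning trees of $G$ with two properties:
\begin{itemize}
\item[(a)] every $v_l$ with $l\ge i$ has different exits in $T_1$ and $T_2$;
\item[(b)] $v_i$ is a leaf of $T_1$.
\end{itemize}

Let us multiply the bounds \eqref{one} for these trees. Consider a line with at least one end outside the merged set. Each of
its ends is an exit in at most one tree, and the two ends cannot be exits in the same tree. The number of trees in which the
line is free therefore equals the number of its ends that are never exits. We can thus assign to each such end a tree in which
the line is free, with different trees for the two ends of one line. If the end is a symmetric slot of a trivalent vertex $v_l$,
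$l\ge i$, the inequality $\g\le4\e_l$ and \eqref{slab} give a factor $c\,\e_l$ in the volume of the assigned tree.

We can now count the powers of $\e_l$ for a trivalent vertex with $l\ge i$. If its first slot is never an exit, the exponent in
the product is at least $d-2\ge0$. Otherwise, by (a), the first slot is an exit exactly once, and one symmetric slot is never an
exit. The exponent is then
\be\label{count}
(d-2)+(1-d)+1=0 .
\ee

Property (b) gives one more power of $\e_i$. We may suppose that $v_i$ is trivalent and $\e_i\le1/8$, since otherwise this power
can be absorbed in $c$. Two distinct lines at $v_i$ are free in $T_1$. One of them is in a symmetric slot, say $q$, and
$|q|>1/2$. If the other is $k$, it lies in the slab $|k\cdot q|/|q|\le8\e_i$. If it is $r$, it lies in the slab
$|n\cdot r|\le4\e_i$, with $n$ a unit vector orthogonal to $q$. Integrating first over this second momentum and using
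\eqref{slab}, we gain a factor $c\,\e_i$ in addition to those already counted.

Each merged vertex contributes at most $\e_l^{1-d}$ per tree. Taking the square root of the product, we arrive at
\be\label{tri}
\nu(\e)\le c\ \e_i^{1/2}\prod_{l<i}\e_l^{1-d},\qquad i=1,\dots,M .
\ee

\medskip\noindent\emph{Sum over sectors.}
Take the geometric mean of the $M$ bounds \eqref{tri}, with weights $\alpha_i$ proportional to $(4d)^{-i}$ and summing to one.
The exponent of $\e_l$ is
\be
\frac{\alpha_l}2-(d-1)\sum_{i>l}\alpha_i\ \ge\ \alpha_l\left(\frac12-\frac{d-1}{4d-1}\right)>\frac{\alpha_l}4 .
\ee
The sum over sectors is therefore bounded by a product of convergent geometric series,
\be
|\nu_\Gamma|\le c\prod_{l=1}^M\ \sum_{j\ge0}2^{-j\alpha_l/4}<\infty ,
\ee
and the induction is complete.

\medskip
The restriction on $d$ cannot be relaxed. Consider the one-loop two-point diagram in which both external lines enter first
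slots. By \eqref{tree}, its self-energy is
\be\label{Sigma}
\Sigma(k)=\int d\mu(q)\ C(q)\,\theta(k,q)^{1-d}.
\ee
For small $\e$, the region $\e<\g_q\le2\e$, $-\e\le k\cdot q\le0$ is allowed by \eqref{sph} and has measure at least $c\,\e^2$.
On it $C\ge c\,\e^2$ and $\theta\le3\e$, so it contributes at least $c\,\e^{5-d}$. For $d\ge5$ the sum over $\e=2^{-j}$ diverges
for every $k$.

We have thus shown that \emph{in the Euclidean Snyder realisation with $\beta>0$ and $m>0$, all connected Feynman diagrams of the
$\phi^{\star4}$ theory with external lines are finite if and only if $d\le4$.} Apart from the geometry of the hemisphere, the
proof of convergence used only the inequality $C\le c\,\g^{d-2}$. It applies in any dimension to the realisations with $\psi=1$,
$\beta>0$ that satisfy it.

It is useful to compare this result with ref.\ \cite{MMTY2}. In the original variables $p=p(k)$ and $p'=p(q)$,
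eq.\ \eqref{Sigma} reads
\be
\Sigma=\int_{p\cdot p'<1}\frac{d^dp'}{(p'^2+m^2)(1+p'^2)}\left(1-\frac{p\cdot p'}{1+\sqrt{1+p^2}}\right)^{1-d},
\ee
and the integrand is that of their integral ${\cal I}_3$. For $d=4$ it diverges logarithmically at $p=0$, which is the UV/IR
mixing found there. Our result shows that such singularities remain integrable at every order. The integrand also has a pole at
$p\cdot p'=1+\sqrt{1+p^2}$, in the region where the sum of momenta does not exist. If the star product were continued to that
region, the integral would not converge absolutely for any $d\ge2$, so the prescription of section 3 is essential. Focusing
singularities in curved momentum space were already discussed in \cite{MK}.

The bracketing also matters. By \eqref{closed} and \eqref{square}, three of the five bracketings of four fields give
$\int\phi^{\star4}$. The other two give $\int\phi\,((\phi\star\phi)\star\phi)$, whose one-loop correction contains
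$\int d\mu\,C\g^{1-d}$ and diverges for $d=4$ \cite{MMTY2}.

\section{Field theory for the generalised models}
We now allow arbitrary couplings in \eqref{action}, and any realisation such that
\be\label{sign}
-\kappa^2\le\beta\psi\le0
\ee
on momentum space, for some constant $\kappa$. This includes the commutative models $\psi=0$ and all realisations of the Snyder
algebra with $\beta<0$. The relevant quantity is the tadpole integral
\be\label{I}
I=\int C\,d\mu=\int\frac{d^dp}{J\,(p^2+m^2)} .
\ee

From \eqref{gpsi} and \eqref{sign} we have $1\le\g(y)\le(1+\kappa^2y^2)^{1/2}$. Inserting these bounds in \eqref{theta} gives
\be\label{thb}
\theta(k,q)\ge(1+\kappa^2k^2)^{-1/2},
\ee
uniformly in $q$. Moreover $C$ decreases with $|y|$. If $\omega_d$ is the volume of the unit ball, it follows that
\be
I\ge C(k)\,\mu\{|y|\le|k|\}\ge\omega_d\,C(k)\,|k|^d\,(1+\kappa^2k^2)^{-1/2}.
\ee
Using this for $|k|\ge1$, and $C\le m^{-2}$ for $|k|<1$, we see that $I<\infty$ implies
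\be
R\equiv\sup_k\ C(k)\,(1+\kappa^2k^2)^{(d-1)/2}<\infty .
\ee

Consider a connected diagram with $n_V$ interaction vertices, $L$ loops and $E\ge1$ external lines. The auxiliary lines form
disjoint chains, so there is a spanning tree that contains all of them and exactly one external line, which can be chosen at
will. This tree contains $n_V$ field lines. Auxiliary lines never occupy a first slot, so each Jacobian in \eqref{tree} can be
paired with the propagator of the field line through which its vertex exits. By \eqref{thb}, each field line of the tree then
contributes at most $R$, and each free line contributes at most $I$. Thus
\be\label{bound}
|\nu_\Gamma|\le R^{\,n_V}I^{\,L+E-1}.
\ee
If the $E-1$ free external momenta are held fixed, the same argument gives the bound $R^{\,n_V}I^{L}m^{-2(E-1)}$, uniformly in
those momenta. In this sense there is no UV/IR mixing.

Conversely, $V(k;-k,r)=\delta_\mu(r,0)$. Contracting the two innermost fields of any vertex $\phi^{\star n}$, and leaving the
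others external, therefore gives a diagram proportional to $I$. We conclude that \emph{under the condition \eqref{sign}, and for
any nonzero interaction in \eqref{action}, all connected diagrams with external lines are finite if and only if $I<\infty$.}

For $\beta<0$, the Snyder realisation has $J=(1+u)^{(d+1)/2}$ on $-1<u\le0$, and $I$ diverges in every dimension, as noticed in
\cite{MMTY2}. The Maggiore realisation has $J=\sqrt{1-u}$ and is finite only for $d=2$. A four-dimensional example is provided by
\be
\f_1=\frac{1+\sqrt{1-4u}}2,\qquad\f_2=-\frac1{\f_1},\qquad\beta<0 .
\ee
Here $\f_3=\sqrt{1-4u}$ and $\f_1'=-1/\f_3$, so that $\psi=1$ and the momenta are unbounded. One finds $\lambda=\f_1^{-1/2}$ and
$J=\f_3\,\f_1^{(d-1)/2}$, which grows as $|p|^{(d+1)/2}$. Hence $I$ converges for $d\le4$, and every polynomial interaction of
the form \eqref{action} is finite to all orders. In this example $\Omega=\mathbb R^d$ and $\g=\sqrt{1-\beta y^2}$. The flows are
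therefore complete, and no prescription is needed to define the star product.

\section{Conclusions}
A rescaling of the momenta turns the flows generated by the coordinates of any generalised Snyder space into motions along
straight lines. This gives the star product to all orders in $\beta$. It also shows that the conjecture of ref.\ \cite{MMMS}
holds throughout the family for the symmetric ordering, while it fails for general Hermitian realisations.

The same variables make it possible to bound arbitrary Feynman diagrams. For the original realisation, four is the largest
dimension in which the standard quartic theory is finite to all orders. For the models satisfying \eqref{sign}, finiteness is
decided by the integral \eqref{I}. It depends on the realisation, and not only on the algebra of the coordinates.

Our results on interactions concern individual Euclidean diagrams, and for $\beta>0$ they rely on restricting the product of
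plane waves to the domain where the sum of momenta exists. We have not addressed the summation of the perturbative series, the
continuation to Lorentzian signature, or unitarity.

\begin{thebibliography}{99}
\bibitem{Snyder} H.S. Snyder, Phys.\ Rev.\ {\bf71}, 38 (1947).
\bibitem{Golfand} Yu.A. Gol'fand, Sov.\ Phys.\ JETP {\bf16}, 184 (1963).
\bibitem{MK} R.M. Mir-Kasimov, Sov.\ Phys.\ JETP {\bf22}, 629 (1966).
\bibitem{BM} M.V. Battisti and S. Meljanac, Phys.\ Rev.\ {\bf D79}, 067505 (2009); {\bf D82}, 024028 (2010).
\bibitem{GL} F. Girelli and E.R. Livine, JHEP {\bf1103}, 132 (2011).
\bibitem{review} S. Meljanac and R. \v Strajn, {\tt arXiv:2112.12038}.
\bibitem{MMMS} S. Meljanac, D. Meljanac, S. Mignemi and R. \v Strajn, Phys.\ Lett.\ {\bf B768}, 321 (2017),
{\tt arXiv:1701.05862}.
\bibitem{MMTY1} S. Meljanac, S. Mignemi, J. Trampeti\'c and J. You, {\tt arXiv:1703.10851}.
\bibitem{FM} S.A. Franchino-Vi\~nas and S. Mignemi, {\tt arXiv:1806.11467}.
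\bibitem{MMTY2} S. Meljanac, S. Mignemi, J. Trampeti\'c and J. You, {\tt arXiv:1711.09639}.
\bibitem{CC} F. Calisto and C. Cheung, {\tt arXiv:2606.26450}.
\bibitem{Mag} M. Maggiore, Phys.\ Lett.\ {\bf B319}, 83 (1993).
\bibitem{MBM} T. Martini\'c Bila\'c and S. Meljanac, {\tt arXiv:2306.10609}.
\bibitem{Duflo} C. Guedes, D. Oriti and M. Raasakka, {\tt arXiv:1301.7750};
V.G. Kupriyanov and P. Vitale, {\tt arXiv:1502.06544}.
\bibitem{Riv} V. Rivasseau, {\it From perturbative to constructive renormalization}, Princeton University Press 1991;
J. Magnen and V. Rivasseau, {\tt arXiv:0706.2457}.
\bibitem{LEC} A. Lempel, S. Even and I. Cederbaum, in {\it Theory of graphs}, Gordon and Breach 1967, p.\ 215;
S. Even and R.E. Tarjan, Theor.\ Comput.\ Sci.\ {\bf2}, 339 (1976).
\bibitem{IR} A. Itai and M. Rodeh, Inf.\ Comput.\ {\bf79}, 43 (1988).
\end{thebibliography}
\end{document}
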